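# Exponentially many highly nonlinear differentially 4-uniform permutations in even dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracken and Leander proved that the cubic permutation $x^{2^{2k}+2^k+1}$ of $\mathbb F_{2^{4k}}$, $k$ odd, has differential uniformity 4 and the best known nonlinearity. They asked for more permutations with these properties. We prove that there are exponentially many pairwise CCZ-inequivalent cubic ones in every large even dimension $n\not\equiv0,4\pmod{12}$. This includes infinitely many of the dimensions $4k$ with $k$ odd. For $n\equiv2\pmod4$ the permutations come from a new construction, and none is CCZ-equivalent to a quadratic function or a power function.

## 1. Introduction

Let $V,W$ be $\mathbb F_2$-spaces of dimension $n$, with $\mathbb F_2$-duals $V^*,W^*$, and let $F:V\to W$. The *differential uniformity* of $F$ is the largest number of solutions of $F(x+d)+F(x)=z$ with $d\ne0$. Put
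$$\widehat F(a,b)=\sum_{x\in V}(-1)^{a(x)+b(F(x))},\qquad \mathrm{NL}(F)=2^{n-1}-\tfrac12\max_{a\in V^*,\ 0\ne b\in W^*}|\widehat F(a,b)|.$$
Two functions are *CCZ-equivalent* if an affine bijection maps the graph of one onto the graph of the other. They are *EA-equivalent* if one is obtained from the other by composing with affine bijections and adding an affine map.

For even $n$, call $F$ **good** if it is bijective, has differential uniformity at most 4, and satisfies $\mathrm{NL}(F)\ge2^{n-1}-2^{n/2}$. This is the best known nonlinearity. Let $\mathcal N(n)$ be the number of CCZ-classes of good permutations in dimension $n$.

The main result of Bracken and Leander [2] is that Dobbertin's power map $x^{2^{2k}+2^k+1}$ [9] is good for $n=4k$, $k$ odd. (The nonlinearity is misprinted in [2]; the bound proved there is $|\widehat F|\le2^{n/2+1}$.) Their Open Problem 1 asks for more good permutations.

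### Previous results

The value 4 is exact for the Bracken–Leander map. Its differential spectrum is known [18, 13], and its boomerang uniformity has been bounded [6]. The other infinite families of good permutations known to me are as follows; see also [5].

* **Every even $n$:** the inverse function, and the construction of Li and Wang [14]. The latter follows an idea of Carlet [8] and starts from a quadratic APN permutation in dimension $n+1$.
* **$n\equiv2\pmod4$:** the Gold and Kasami power maps, a modification of the inverse function [15], and the butterflies [16, 7, 11]. These butterflies are CCZ-equivalent to quadratic functions.
* **$n\equiv6\pmod{12}$:** the quadratic binomials of Bracken, Tan and Tan [3], and the quadratic triprojective maps of Göloğlu and Kölsch [12].

Some of these families have many parameters, but I know of no proved superpolynomial lower bound for $\mathcal N(n)$ along any sequence of dimensions. Exponentially many inequivalent differentially 4-uniform permutations were constructed in [17], but with a weaker nonlinearity bound.

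### New results

Write $\mathrm{Tr}^n_2$ for the trace from $\mathbb F_{2^n}$ to $\mathbb F_4$.

**Theorem 1.** *Let $n\equiv2\pmod4$ and $n\ge10$. For every nonzero $v\in\mathbb F_{2^n}$ with $\mathrm{Tr}^n_2(v)=0$, the function*
$$F_v(x)=\bigl(x+v\,\mathrm{Tr}^n_2(x)^3\bigr)^5$$
*is a cubic permutation of $\mathbb F_{2^n}$ with differential uniformity 4 and nonlinearity $2^{n-1}-2^{n/2}$. It is not CCZ-equivalent to a quadratic function or a power function. Moreover, $F_v$ and $F_w$ are CCZ-equivalent if and only if $w=cv^{2^j}$ for some $c\in\mathbb F_4^*$ and some $j$.*

**Theorem 2.** *The following bounds hold, even if only permutations of algebraic degree 3 are counted.*

* **(a)** *If $n\equiv2\pmod4$ and $n\ge10$, then $\mathcal N(n)\ge(2^{n-2}-1)/(3n)$.*
* **(b)** *If $n\equiv6\pmod{12}$ and $n\ge42$, then $\mathcal N(n)\ge2^{5n/3-8}/n$.*
* **(c)** *If $n=3m-1$ with $m\ge29$ odd, then $\mathcal N(n)\ge4^m/(7m)$. In particular,*
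$$\mathcal N(4k)\ge\frac{2^{8k/3}}{8k}\qquad\text{for all }k\equiv2\pmod3,\ k\ge23.$$

Thus for $k\equiv5\pmod6$, $k\ge23$, the single cubic permutation of [2] is replaced by exponentially many inequivalent ones on the same field. Part (c) also covers infinitely many even $k$, where the map of [2] is not a permutation.

In (a) and (b), both the functions and the counts are new. In (c), the functions come from the Li–Wang construction, and the new result is their inequivalence. I obtain no new bound for $n\equiv0,4\pmod{12}$, and I do not improve the values $4$ and $2^{n-1}-2^{n/2}$ themselves.

## 2. Regular quadratic maps

We use the following standard fact. The *polar form* of a quadratic function $f$ is $f(x+y)+f(x)+f(y)+f(0)$.

**(Q)** Let $f$ be a Boolean function of degree at most 2 on an $\mathbb F_2$-space $X$, and let $R$ be the radical of its polar form. Then $f$ is affine on $R$. The sum $\sum_x(-1)^{f(x)}$ equals $\pm\sqrt{|X||R|}$ if $f$ is constant on $R$, and is $0$ otherwise.

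Let $K=\mathbb F_s$ with $s\in\{2,4\}$, and let $V,W$ be $K$-spaces of the same odd dimension $r\ge3$. Call a bijection $G:V\to W$ **regular** if

* $B(x,y)=G(x+y)+G(x)+G(y)$ is $K$-bilinear, and
* $B(x,y)=0$ exactly when $x,y$ are $K$-dependent.

We make $W^*$ a $K$-space by $(cb)(z)=b(cz)$. For $0\ne b\in W^*$, put
$$R_b=\{x\in V: b(B(x,y))=0\text{ for all }y\in V\}.$$
A *$K$-line* is a one-dimensional $K$-subspace.

**Lemma 3.** *The map $Kb\mapsto R_b$ is a bijection from the $K$-lines of $W^*$ to the $K$-lines of $V$. For $b\neq0$, the restriction of $b\circ G$ to $R_b$ is a nonzero $\mathbb F_2$-linear form, and*
$$|\widehat G(a,b)|=\begin{cases}s^{(r+1)/2}&\text{if }a=b\circ G\text{ on }R_b,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Write $b=\mathrm{Tr}_{K/\mathbb F_2}\circ b'$ with $b'$ a $K$-linear form. Then $R_b$ is the radical of the alternating $K$-form $b'\circ B$. It depends only on $Kb$, and it is nonzero because $r$ is odd.

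For $x\ne0$, the space $B(x,V)$ is a $K$-hyperplane of $W$, so $x\in R_b$ for exactly one line $Kb$. Since $V$ and $W^*$ have equally many $K$-lines, the first claim follows. The rest follows from (Q), because $b\circ G$ is balanced. ∎

### Two examples

**The Gold map.** Take $V=W=\mathbb F_{s^r}$ and $G(x)=x^{s+1}$. It is regular because $\gcd(s+1,s^r-1)=1$ and $B(x,y)=x^sy+xy^s$.

**The wedge map.** This is a coordinate-free form of a triprojective map from [12]; see [4, 3] for earlier related binomials. I claim no novelty for it, but include the short verification.

Let $m$ be odd and $q=s^m$. Choose an irreducible polynomial $T^3+p_2T^2+p_1T+p_0\in K[T]$, and put
$$V=\{x\in\overline K: x^{q^3}+p_2x^{q^2}+p_1x^q+p_0x=0\},\qquad \phi(x)=x^s.$$
Then $V$ is a 3-dimensional $\mathbb F_q$-space, and $\phi$ is a semilinear bijection of $V$.

For $0\ne x\in V$, irreducibility shows that $x,x^q,x^{q^2}$ are $K$-independent. Hence the Moore determinant $\det(x^{s^iq^j})_{0\le i,j\le2}$ is nonzero. Reading the same determinant by its other index shows that
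$$x,\ \phi x,\ \phi^2x\quad\text{form an }\mathbb F_q\text{-basis of }V.\tag{1}$$
Put $W=\Lambda^2_{\mathbb F_q}V$, so that $r=3m$, and define
$$G(x)=x\wedge\phi x,\qquad B(x,y)=x\wedge\phi y+y\wedge\phi x.$$

For $x\ne0$, the nonzero vector $G(x)$ determines the plane $P=\langle x,\phi x\rangle$. By (1), it therefore determines $P\cap\phi^{-1}P=\mathbb F_qx$. Since $G(cx)=c^{s+1}G(x)$ and $\gcd(s+1,q-1)=1$, the map $G$ is bijective.

Suppose $B(x,y)=0$ with $x\ne0$, and write $y=y_0x+y_1\phi x+y_2\phi^2x$. Wedging with $x$ gives $y_2=0$. Then
$$B(x,y)=(y_0^s+y_0)\,x\wedge\phi x+y_1^s\,x\wedge\phi^2x,$$
so $y\in Kx$. Thus $G$ is regular.

### Automorphisms

Let $\mathrm{Aut}(B)$ be the group of $\mathbb F_2$-linear bijections $M$ of $V$ such that $B(Mx,My)=M'B(x,y)$ for some $\mathbb F_2$-linear bijection $M'$ of $W$. By Lemma 3 the values of $B$ span $W$, so $M$ determines $M'$. If $M$ is $K$-linear, then so is $M'$.

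Part (i) of the next lemma is a standard computation for Gold maps.

**Lemma 4.**

1. *For the Gold map with $s=4$ and $r\ge5$, the group $\mathrm{Aut}(B)$ consists of the maps $x\mapsto cx^{2^j}$ with $c\ne0$.*
2. *For the wedge map with $m\ge7$, we have $|\mathrm{Aut}(B)|\le(\log_2s)\,m\,(q-1)(s^3-1)$.*

*Proof.* Every $M\in\mathrm{Aut}(B)$ permutes the $K$-lines, since $Kx=\ker B(x,\cdot)$ for $x\neq0$. If $K=\mathbb F_4=\mathbb F_2(\zeta)$, the two subgroups
$$\{x:M(\zeta x)=\zeta Mx\}\quad\text{and}\quad\{x:M(\zeta x)=\zeta^2Mx\}$$
therefore cover $V$, so one of them equals $V$. Thus $M$ is $K$-semilinear, and the $K$-linear automorphisms have index at most $\log_2s$.

**(i)** The listed maps are automorphisms. Conversely, after composing with squaring if necessary, write $Mx=\sum_{i\in\mathbb Z/r}\mu_ix^{4^i}$. Put $\pi_i=(\mu_{i-1}^4,\mu_i)$. The coefficient of $x^{4^i}y^{4^j}$ in $B(Mx,My)$ is $\det(\pi_i,\pi_j)$. Comparison with $M'B(x,y)$ shows that it vanishes unless $j-i=\pm1$.

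Some coefficient is nonzero, so after shifting indices we may assume that $\pi_0,\pi_1$ are independent. Then $\pi_j=0$ for $3\le j\le r-2$, so only $\mu_{-1},\mu_0,\mu_1$ can be nonzero. The index pairs $(2,0)$, $(-1,1)$ and $(2,-1)$ give
$$\mu_1^4\mu_0=\mu_{-1}\mu_0^4=\mu_1^4\mu_{-1}=0.$$
Hence $M$ is a monomial.

**(ii)** Let $M$ be $K$-linear, and extend scalars from $K$ to $\overline K$. Then $V\otimes_K\overline K=\bigoplus_{i\in\mathbb Z/m}V_i$, where $V_i$ is the 3-dimensional space on which each $c\in\mathbb F_q$ acts as $c^{s^{-i}}$. Likewise $W\otimes_K\overline K=\bigoplus W_i$ with $W_i=\Lambda^2V_i$. The linear extension of $\phi$ maps $V_i$ onto $V_{i+1}$. For $x=\sum x_i$ and $y\in V_j$,
$$B(x,y)=y\wedge\phi x_{j-1}+x_{j+1}\wedge\phi y\ \in\ W_j\oplus W_{j+1}.$$
In particular, $\dim B(x,V_j)\ge2$ if $x_{j-1}\ne0$ or $x_{j+1}\ne0$. For $x\ne0$, consider the support $\{i:x_i\ne0\}$.

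* If it is a single index, then $B(x,\cdot)$ has rank 4.
* If it is $\{i,i+1\}$, then $V_{i-1},V_i,V_{i+2}$ map into $W_i,W_{i+1},W_{i+2}$ respectively. The rank is at least 6.
* Otherwise, after shifting indices, it contains $0$ and some $j$ with $2\le j\le(m-1)/2$. Since $m\ge7$, the images of $V_{-1},V_1,V_{j+1}$ lie in pairwise disjoint sets of summands. The rank is again at least 6.

As $M$ preserves this rank, it permutes the spaces $V_i$. The $K$-endomorphisms of $V$ that are scalar on every $V_i$ are exactly the elements of $\mathbb F_q$. So $M$ normalises $\mathbb F_q$, and the $\mathbb F_q$-linear automorphisms have index at most $m$ among the $K$-linear ones.

Now let $M$ be $\mathbb F_q$-linear. For $y\in V_i$ we have $B(\phi y,y)=0$, hence $M\phi y\wedge\phi My=0$. Thus $M\phi M^{-1}\phi^{-1}$ is scalar on every $V_i$, and so $M\phi M^{-1}=\kappa\phi$ for some $\kappa\in\mathbb F_q^*$. Two maps with the same $\kappa$ differ by an $\mathbb F_q$-linear bijection commuting with $\phi$.

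Every $\mathbb F_q$-linear endomorphism of $V$ is uniquely of the form $c_0x+c_1x^q+c_2x^{q^2}$ with $c_j\in\overline K$. It commutes with $\phi$ only if all $c_j$ lie in $K$. Hence there are at most $(q-1)(s^3-1)$ automorphisms that are $\mathbb F_q$-linear. ∎

## 3. The new construction

In this section $K=\mathbb F_4$, $G$ is regular, $r\ge5$ and $n=2r$. For a $K$-hyperplane $H\subset V$ and $0\ne v\in H$, define
$$F_{H,v}(x)=\begin{cases}G(x)&x\in H,\\G(x+v)&x\notin H.\end{cases}$$
Its inverse is a switching of $G^{-1}$ in the sense of Edel and Pott [10].

Choose a $K$-linear form $T$ with kernel $H$. For $t\in K$, put
$$H_t=T^{-1}(t),\qquad \varepsilon(t)=t^3\in\mathbb F_2,\qquad v_t=\varepsilon(t)v.$$
Let $H^\circ\subset V^*$ be the annihilator of $H$; it has four elements.

**Proposition 5.** *The function $F=F_{H,v}$ is a permutation of degree at most 3 and differential uniformity 4. For $b\ne0$,*
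$$|\widehat F(a,b)|=\begin{cases}2^r&\text{if }a(v)=1\text{ and }R_b\not\subset H,\\|\widehat G(a,b)|\in\{0,2^{r+1}\}&\text{otherwise.}\end{cases}\tag{2}$$
*In particular, $\mathrm{NL}(F)=2^{n-1}-2^{n/2}$.*

*Proof.* The map $x\mapsto x+v_{T(x)}$ permutes each $H_t$, so $F$ is bijective. The degree bound follows from
$$F(x)=G(x)+\varepsilon(Tx)\bigl(B(v,x)+G(v)\bigr).$$

*Differential uniformity.* Fix $d\ne0$ and $z$. For $x\in H_t$, put $y=x+v_t\in H_t$. The equation $F(x)+F(x+d)=z$ becomes
$$G(y)+G(y+d_t)=z,\qquad d_t=d+v_t+v_{t+T(d)}.$$
The solution set of this equation in all of $V$ is empty or a coset of $Kd_t$.

If $d\in H$, then $d_t=d$ for all $t$, so there are 0 or 4 solutions in total. If $d\notin H$, then $d_t\notin H$, so a coset of $Kd_t$ meets $H_t$ in exactly one point. Each of the four sets $H_t$ then contributes at most one solution.

*Fourier transform.* Put $f=a+b\circ G$ and $S_t=\sum_{y\in H_t}(-1)^{f(y)}$. Then
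$$\widehat F(a,b)=S_0+(-1)^{a(v)}\sum_{t\ne0}S_t.$$
If $a(v)=0$, this is $\widehat G(a,b)$. So assume $a(v)=1$.

Suppose $R_b\not\subset H$. Then $V=H\oplus R_b$, and $S_0=\pm2^{r-1}$ by (Q). Also $f(h+y)=f(h)+f(y)$ for $h\in H$ and $y\in R_b$. Hence
$$\widehat F(a,b)=S_0\Bigl(1-\sum_{0\ne y\in R_b}(-1)^{f(y)}\Bigr).$$
As $f$ is linear on $R_b$, the inner sum is $3$ or $-1$. Thus $|\widehat F(a,b)|=2^r$.

Suppose $R_b\subset H$. Then $H/R_b$ is a hyperplane of the symplectic $K$-space $V/R_b$. So the radical of $b\circ B$ restricted to $H$ has $K$-dimension 2, and (Q) gives $|S_t|\in\{0,2^{r+1}\}$ for every $t$. Every $\lambda\in H^\circ$ vanishes on $R_b$. Parseval's identity on $V/H$ and Lemma 3 therefore give
$$\sum_tS_t^2=\frac14\sum_{\lambda\in H^\circ}\widehat G(a+\lambda,b)^2=\widehat G(a,b)^2\le4^{r+1}.$$
So at most one $S_t$ is nonzero, and $|\widehat F(a,b)|=|\widehat G(a,b)|$. ∎

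**Proposition 6.** *If $F_{H,v}$ and $F_{H',v'}$ are CCZ-equivalent, then some $M\in\mathrm{Aut}(B)$ satisfies $MH=H'$ and $Mv=v'$. Moreover, the graph of $F_{H,v}$ has at most $4\,|\{M\in\mathrm{Aut}(B):Mv=v\}|$ affine automorphisms.*

*Proof.* Let $\mathcal A$ be an affine bijection of $V\times W$, with linear part $\mathcal L$, that maps the graph of $F=F_{H,v}$ onto that of $F'=F_{H',v'}$. Then $|\widehat{F'}(\xi)|=|\widehat F(\xi\circ\mathcal L)|$ for all $\xi\in V^*\times W^*$. We first recover $v$ and $H$ from $|\widehat F|$.

*Step 1: $\mathcal L(v,0)=(v',0)$.* By (2), the set where $|\widehat F|=2^r$ is
$$X=\{a:a(v)=1\}\times D,\qquad D=\{b\ne0:R_b\not\subset H\}.$$
By Lemma 3, $|D|=\frac34|W^*|$. Suppose that $\xi(z_1,z_2)=1$ for all $\xi\in X$. Then $b(z_2)$ is constant on $D$, which forces $z_2=0$, and then $z_1=v$. So $(v,0)$ is the only such vector. The same holds for $F'$, and the claim follows.

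*Step 2: $\mathcal L(H\times W)=H'\times W$.* Consider
$$P=\{(a,b):a(v)=1,\ |\widehat F(a,b)|=2^{r+1}\}.$$
By Step 1, $\xi\mapsto\xi\circ\mathcal L$ maps the corresponding set for $F'$ onto $P$. So it suffices to show that the group of translations preserving $P$ is $H^\circ\times0$.

By (2) and Lemma 3, $(a,b)\in P$ if and only if
$$b\ne0,\qquad R_b\subset H,\qquad a(v)=1,\qquad a=b\circ G\text{ on }R_b.$$
Thus $H^\circ\times0$ preserves $P$. Also, every nonempty fibre $P_b=\{a:(a,b)\in P\}$ is a coset of the annihilator of $R_b+\mathbb F_2v$.

Let translation by $(\alpha,\beta)$ preserve $P$. Take any $b\neq0$ with $R_b\subset H$ and $v\notin R_b$. Then $P_b$ is nonempty and $P_{b+\beta}=P_b+\alpha$, so
$$R_{b+\beta}+\mathbb F_2v=R_b+\mathbb F_2v.$$
This space has $\mathbb F_2$-dimension 3, so it contains only one $K$-line. Hence $R_{b+\beta}=R_b$ and $\beta\in Kb$. Using two different lines $R_b$ gives $\beta=0$. Then $\alpha$ vanishes on all these lines, and they span $H$. So $\alpha\in H^\circ$.

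*Step 3: undoing the translation.* Put $\Gamma_t=\{(x,G(x)):x\in H_t\}$, and define $\Gamma'_t$ in the same way from $H'$. The graph of $F$ is $\bigcup_t\bigl(\Gamma_t+\varepsilon(t)(v,0)\bigr)$. By Steps 1 and 2, there is a permutation $\tau$ of $K$ such that
$$\mathcal A(\Gamma_t)=\Gamma'_{\tau(t)}+\eta(t)(v',0),\qquad\eta(t)=\varepsilon(t)+\varepsilon(\tau(t)).$$
The Boolean function $\eta$ on $K\cong\mathbb F_2^2$ has even weight, so it is affine. Hence
$$\mathcal A_1(x,y)=\mathcal A(x,y)+\eta(Tx)(v',0)$$
is affine. It maps each $H_t\times W$ bijectively onto $H'_{\tau(t)}\times W$, and its linear part agrees with $\mathcal L$ on $H\times W$. It maps the graph of $G$ onto itself.

*Step 4: identifying $\mathcal A_1$.* By regularity, four distinct points of the graph of $G$ sum to zero exactly when their first coordinates form a coset of a $K$-line. So $\mathcal A_1$ induces a collineation of the affine space $V$ over $\mathbb F_4$. By the fundamental theorem of affine geometry, this collineation is $x\mapsto Mx+c$ with $M$ semilinear.

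By Lemma 3, the graph of $G$ affinely spans $V\times W$. Therefore
$$\mathcal A_1(x,y)=(Mx+c,\ M'y+M''x+G(c))$$
with $M',M''$ linear over $\mathbb F_2$ and $M'$ bijective. Consequently
$$G(Mx+c)+G(c)=M'G(x)+M''x.\tag{3}$$
Taking polar forms gives $M\in\mathrm{Aut}(B)$. Steps 1 and 2 give $Mv=v'$, $M''v=0$ and $MH=H'$.

Finally, suppose $F'=F$. The pair $(M,c)$ determines $\mathcal A_1$, hence $\tau$, hence $\mathcal A$. Equation (3) at $x=v$ reads $G(c+v)+G(c)=M'G(v)$. This leaves at most four values of $c$ for each $M$. ∎

**Proof of Theorem 1.** Take $G(x)=x^5$ and $H=\ker\mathrm{Tr}^n_2$, so that $F_v=F_{H,v}$. Proposition 5 gives bijectivity, the differential uniformity and the nonlinearity.

The map $x\mapsto cx^{2^j}$ preserves $H$ exactly when $c\in\mathbb F_4^*$. So Proposition 6 and Lemma 4 show that the stated condition for equivalence is necessary. It is sufficient because $F_w(cx^{2^j})=c^5F_v(x)^{2^j}$ when $w=cv^{2^j}$.

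By the same two results, the graph of $F_v$ has at most $4n<2^n-1$ affine automorphisms. The graph of a quadratic function has at least $2^n$, induced by translations. The graph of a power function has at least $2^n-1$, induced by multiplications. So $F_v$ is equivalent to neither. In particular, its degree is exactly 3. ∎

**Proof of Theorem 2(a) and (b).** There are $\frac13(2^n-1)(2^{n-2}-1)$ pairs $(H,v)$. By Proposition 6, each CCZ-class accounts for at most $|\mathrm{Aut}(B)|$ of them.

For the Gold map, $|\mathrm{Aut}(B)|=n(2^n-1)$, which gives (a).

For (b), use the wedge map with $n=6m$ and $q=4^m=2^{n/3}$. Lemma 4 gives $|\mathrm{Aut}(B)|\le21n(q-1)$, so
$$\mathcal N(n)\ge\frac{(q^3-1)(2^{n-2}-1)}{63n(q-1)}\ge\frac{q^2\,2^{n-2}}{64n}=\frac{2^{5n/3-8}}n.$$
Here too $4|\mathrm{Aut}(B)|<2^n-1$. So these functions are cubic, and none is CCZ-equivalent to a quadratic function or a power function. ∎

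## 4. Dimension $3m-1$

Now let $K=\mathbb F_2$, and let $G$ be the wedge map with $q=2^m$ and $m\ge7$ odd. Put $n=3m-1$.

For $b\ne0$, let $\rho(b)$ be the nonzero element of $R_b$, and put $\rho(0)=0$. By Lemma 3, $\rho:W^*\to V$ is a bijection. For $b\ne0$, we have $|\widehat G(a,b)|=2^{n/2+1}$ if $a(\rho(b))=1$, and $\widehat G(a,b)=0$ otherwise.

### 4.1. The Li–Wang permutations

We recall the construction of [14], in inverse form. Fix $0\ne u\in V$, and put $b_0=\rho^{-1}(u)$ and $W_u=\ker b_0=B(u,V)$. Since $b_0G(x+u)=b_0G(x)+1$, exactly one of $G(x)$ and $G(x+u)$ lies in $W_u$. Assigning this value to the class of $x$ defines a bijection
$$\Phi_u:V/\langle u\rangle\longrightarrow W_u$$
between $n$-dimensional spaces.

A solution of $\Phi_u(\bar x)+\Phi_u(\bar x+\bar d)=z$, with $\bar d\ne0$, lifts to a solution of $G(x)+G(x+d')=z$ with $d'\in\{d,d+u\}$. So there are at most four solutions. For $a(u)=0$ and $\bar b\in W^*/\langle b_0\rangle$, we have
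$$\widehat{\Phi_u}(a,\bar b)=\tfrac12\bigl(\widehat G(a,b)+\widehat G(a,b+b_0)\bigr).\tag{4}$$
Hence $\Phi_u$ is good. It remains to show that $\Phi_u$ determines $u$ up to $\mathrm{Aut}(B)$.

### 4.2. EA-equivalence

**Proposition 7.** *Each $\Phi_u$ is cubic. If $\Phi_u$ and $\Phi_{u'}$ are EA-equivalent, then some element of $\mathrm{Aut}(B)$ maps $u$ to $u'$.*

*Proof.* Write $V=U\oplus\mathbb F_2u$ and $W=W_u\oplus\mathbb F_2G(u)$. Identify $W_u$ with $U$ through the isomorphism $x\mapsto B(u,x)$. In these coordinates
$$G(x,t)=(C(x)+tx,\ Q(x)+t),\qquad \Phi_u(x)=C(x)+Q(x)x,$$
where $C:U\to U$ and $Q:U\to\mathbb F_2$ are quadratic. Let $B_C$ and $\omega$ be their polar forms. The form $\omega$ is nondegenerate because $R_{b_0}=\langle u\rangle$. Also,
$$B((x,t),(y,t'))=(B_C(x,y)+ty+t'x,\ \omega(x,y)).\tag{5}$$
The third derivative of $\Phi_u$ in directions $x,y,z$ is $\omega(x,y)z+\omega(y,z)x+\omega(z,x)y$. It is not identically zero, so $\Phi_u$ is cubic.

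Use primes for the data attached to $u'$. Suppose that
$$\Phi_{u'}(Mx+c)=N\Phi_u(x)+A(x),\tag{6}$$
with $M,N$ linear bijections and $A$ affine. Put $\tilde\omega(x,y)=\omega'(Mx,My)$. Comparing third derivatives gives
$$M\bigl(\tilde\omega(x,y)z+\tilde\omega(y,z)x+\tilde\omega(z,x)y\bigr)=N\bigl(\omega(x,y)z+\omega(y,z)x+\omega(z,x)y\bigr).$$

Fix $z\ne0$. The vectors orthogonal to $z$ for both $\omega$ and $\tilde\omega$ form a space of dimension at least $n-2>n/2$. This space therefore contains $x,y$ with $\omega(x,y)=1$. For these, $Nz=\tilde\omega(x,y)Mz$, and so $Nz=Mz$. Thus $N=M$. Taking $x,y,z$ independent now gives $\tilde\omega=\omega$.

It follows that $Q'(Mx+c)=Q(x)+\lambda(x)+\text{const}$ with $\lambda$ linear. Cancel $Q(x)Mx$ in (6) and take polar forms:
$$B_{C'}(Mx,My)+\lambda(x)My+\lambda(y)Mx=MB_C(x,y)+\omega(x,y)c.$$
By (5), this says that the map $(x,t)\mapsto(Mx,t+\lambda(x))$, from unprimed to primed coordinates, lies in $\mathrm{Aut}(B)$. The associated map on $W$ is $(z,t)\mapsto(Mz+tc,t)$. This automorphism sends $u$ to $u'$. ∎

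### 4.3. From CCZ-equivalence to EA-equivalence

Let $\mathrm{Tr}$ be the absolute trace of $\mathbb F_q$. We use two standard estimates for a function field $L$ of genus $g$ with full constant field $\mathbb F_q$.

* **Hasse–Weil.** $L$ has at least $q+1-2g\sqrt q$ rational places.
* **Weil–Bombieri [1].** Suppose $h\in L$ is not of the form $y^2+y$ with $y\in L\overline{\mathbb F}_q$. Then
$$\Bigl|\sum_{\mathfrak p}(-1)^{\mathrm{Tr}\,h(\mathfrak p)}\Bigr|\le(2g-2+2\deg h)\sqrt q.$$
Here the sum is over the rational places that are not poles of $h$, and $\deg h$ is the degree of the pole divisor.

**Lemma 8.** *Let $m\ge29$. For every $0\ne\alpha\in V^*$ and every 2-dimensional $\mathbb F_2$-subspace $E\subset W^*$, there is $b\in W^*$ with $\sum_{\beta\in E}\alpha(\rho(b+\beta))=1$.*

*Proof.* *A formula for $\rho$.* Choose a nonzero alternating $\mathbb F_q$-trilinear form $[\cdot,\cdot,\cdot]$ on $V$. After rescaling it, we may assume $[\phi x,\phi y,\phi z]=[x,y,z]^2$. The rule
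$$b_c(x\wedge y)=\mathrm{Tr}[\phi^2c,x,y]$$
defines an additive bijection $c\mapsto b_c$ from $V$ to $W^*$.

For $c\ne0$, put $e_i=\phi^ic$ and $\Delta(c)=[e_0,e_1,e_2]$. This is nonzero by (1). Cramer's rule gives two expressions for the same nonzero vector:
$$w(c):=\Delta(c)^2e_0+[e_0,e_2,e_3]\,e_1=[e_0,e_1,e_3]\,e_2+\Delta(c)\,e_3.$$
Since the trace is invariant under squaring,
$$b_c(B(x,y))=\mathrm{Tr}\bigl([e_2,x,\phi y]+[e_3,\phi^2x,\phi y]\bigr).$$
So $x\in R_{b_c}$ whenever $e_2\wedge x=e_3\wedge\phi^2x$. For $x=\sigma w(c)$, this condition reads $\sigma\Delta(c)=\sigma^4\Delta(c)^8$. Cube roots in $\mathbb F_q$ exist and are unique because $m$ is odd. Therefore
$$\rho(b_c)=\Delta(c)^{-7/3}w(c).\tag{7}$$

*Restriction to a line.* Suppose the sum in the lemma vanishes for all $b$. Regard $E$ as a subspace of $V$ through $c\mapsto b_c$. Write $\alpha=\mathrm{Tr}\circ\ell$ with $\ell$ an $\mathbb F_q$-linear form. Since $\rho$ is onto, we can choose $c\ne0$ with $\ell(w(c))\ne0$.

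For $\gamma\in E$, substitute $e_i=X^{2^i}\phi^ic+\phi^i\gamma$ in the formulas for $\Delta$ and $\ell\circ w$. This gives polynomials $\Delta_\gamma,P_\gamma\in\mathbb F_q[X]$ of degrees at most 7 and 15. They satisfy
$$\Delta_0=\Delta(c)X^7,\qquad P_0=\ell(w(c))X^{15},\qquad\Delta_\gamma(0)=\Delta(\gamma)\ne0\quad(\gamma\ne0).$$

Work in $\mathbb F_q((Y))$ with $X=Y^3$. Put $z_0=\Delta(c)^{1/3}Y^7$. For $\gamma\ne0$, Hensel's lemma gives a unit $z_\gamma\in\mathbb F_q[[Y]]$ with $z_\gamma^3=\Delta_\gamma$. Define
$$L=\mathbb F_q(X,z_\gamma:\gamma\in E),\qquad h=\sum_{\gamma\in E}P_\gamma z_\gamma^{-7}.$$
Since $L\subset\mathbb F_q((Y))$, its full constant field is $\mathbb F_q$.

The principal part of $h$ in $Y$ is $\kappa Y^{-4}$ with $\kappa\ne0$. Modulo elements of the form $y^2+y$, it reduces to $\kappa^{1/4}Y^{-1}$, which has a pole of odd order. So the Weil–Bombieri bound applies to $h$.

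*The estimate.* Put $d=[L:\mathbb F_q(X)]\le81$. The extension is tame. It is unramified outside $\infty$ and the zeros of the $\Delta_\gamma$, which together are at most 29 geometric points. By the Hurwitz formula, $2g-2\le27d\le2187$.

The cube of each summand of $h$ is a rational function of $X$ of degree at most 49. So $\deg h\le4\cdot49d/3\le5292$.

At most $29d\le2349$ rational places lie over the exceptional points. At every other rational place, (7) and our assumption give $\mathrm{Tr}\,h(\mathfrak p)=0$. The two estimates therefore yield
$$q+1-2189\sqrt q-2\cdot2349\le(2187+2\cdot5292)\sqrt q.$$
Thus $q<14960\sqrt q+4698$, which is false for $q\ge2^{29}$. ∎

The next proof adapts Dillon's second-derivative test for Maiorana–McFarland functions. We write $D_\beta f(x)=f(x+\beta)+f(x)$.

**Proposition 9.** *If $m\ge29$ and $\Phi_u,\Phi_{u'}$ are CCZ-equivalent, then they are EA-equivalent.*

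*Proof.* Let $p(a,\bar b)$ be the Boolean indicator of the condition $|\widehat{\Phi_u}(a,\bar b)|=2^{n/2}$. By (4),
$$p(a,\bar b)=a(\theta(\bar b)),\qquad\theta(\bar b)=\rho(b)+\rho(b+b_0)\in V/\langle u\rangle.$$
This also holds for $\bar b=0$, where both sides vanish. So $p$ is affine on every coset of the $n$-dimensional space $Z_0=\{(a,0):a(u)=0\}$.

We claim that no other $n$-dimensional subspace $Z$ has this property. Suppose one does. Then all second derivatives of $p$ along $Z$ vanish, and $Z$ contains some $(\alpha',\beta)$ with $\beta\ne0$. There are two cases.

* If $Z$ contains a nonzero vector $(\alpha,0)$, then
$$0=D_{(\alpha',\beta)}D_{(\alpha,0)}p=\alpha\circ D_\beta\theta.$$
* Otherwise $Z$ projects onto $W^*/\langle b_0\rangle$. The terms linear in $a$ in the second derivatives give $D_{\beta'}D_\beta\theta=0$ for every $\beta'$. So $D_\beta\theta$ is constant, and some nonzero $\alpha$ with $\alpha(u)=0$ annihilates it.

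In both cases $\alpha\circ D_\beta\theta=0$ with $\alpha\ne0$. This contradicts Lemma 8 for the space $E$ spanned by $b_0$ and a lift of $\beta$. The claim follows.

The dual of the linear part of a CCZ-equivalence carries the function $p$ of one map to that of the other. By the claim, it matches the two spaces $Z_0$. So the linear part maps $0\times W_u$ onto $0\times W_{u'}$, which means that the equivalence is an EA-equivalence. ∎

**Proof of Theorem 2(c).** There are $q^3-1$ choices of $u$. By Propositions 7 and 9 and Lemma 4, each CCZ-class accounts for at most $7m(q-1)$ of them. Hence
$$\mathcal N(3m-1)\ge\frac{q^3-1}{7m(q-1)}>\frac{4^m}{7m}.$$
If $k\equiv2\pmod3$ and $k\ge23$, then $m=(4k+1)/3$ is odd and at least 31, and $4^m/(7m)\ge2^{8k/3}/(8k)$. ∎

The hypothesis $m\ge29$ is used only through Lemma 8. For EA-classes, the bound $4^m/(7m)$ holds for every odd $m\ge7$. For example, $\mathbb F_{2^{20}}$, the case $k=5$ of [2], carries at least 335 pairwise EA-inequivalent good cubic permutations.
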